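\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\m}[1]{{\mathbf{\uppercase{#1}}}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\SP}{\mathsf{ISP}}
\newcommand{\tp}[1]{\mathbf{#1}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\qedsymbdiamond}{\renewcommand{\qedsymbol}{$\diamond$}}

\begin{document}

\title[Neutrabelian algebras beyond modularity]{Neutrabelian algebras beyond congruence modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

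\begin{abstract}
Kearnes, Meredith and Szendrei proved that a finite algebra in a congruence modular variety is neutrabelian exactly when it has centralizers split at $0$. We extend this to varieties with a difference term, show that no weaker idempotent Maltsev condition suffices, and find the correct statement for infinite algebras. We also prove a converse to their dualizability theorem, without assuming residual smallness.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the range of validity of a theorem of Kearnes, Meredith and Szendrei \cite{KMS}. Their theorem equates two commutator properties of finite algebras in congruence modular varieties. One property concerns subdirectly irreducible (SI) quotients, and the other concerns direct decompositions of congruences. Both make sense for any algebra, provided that $[\alpha,\beta]$ is read as the term condition commutator, as it will be here.

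\begin{df}[\cite{KMS}]\label{df-neut}
Let $\m s$ be an SI algebra with monolith $\mu$, and put $\nu=(0:\mu)$. Call $\m s$ a {\bf neutrabelian SI} if every congruence is comparable with $\nu$, and
\[
[\alpha,\beta]=
\begin{cases}
0 & \text{if $\alpha\vee\beta\leq\nu$},\\
\alpha\wedge\beta & \text{otherwise}.
\end{cases}
\]
An algebra is {\bf neutrabelian} if all of its SI quotients are neutrabelian SIs.
\end{df}

\begin{df}[\cite{KS,KMS}]\label{df-split}
A triple $(\delta,\theta,\nu)$ of congruences of $\m a$ is {\bf relevant} if $\delta$ is completely meet irreducible, $\theta$ is its upper cover, and $\theta\leq\nu=(\delta:\theta)$. It is {\bf split} by $(\alpha,\beta,0)$ if
\[
\beta\leq\delta,\qquad \alpha\wedge\beta=0,\qquad \alpha\vee\beta=\nu,\qquad [\alpha,\alpha]=0.
\]
If every relevant triple is split in this way, then $\m a$ has {\bf centralizers split at $0$}.
\end{df}

Theorem~1.4 of \cite{KMS} says that these two properties coincide for finite algebras in congruence modular varieties. We examine both of its hypotheses, beginning with modularity.

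A {\bf difference term} for a variety is a term $d$ such that $d(x,x,y)\approx y$ holds, and $d(a,b,b)\equiv a \pmod{[\theta,\theta]}$ whenever $(a,b)$ lies in a congruence $\theta$ of a member of the variety. All congruence modular varieties have one, and so do all congruence meet semidistributive varieties. The commutator need not distribute over joins in these varieties, so the arguments of \cite{KMS}, which rely on that law and on the modular law, are not available.

We write $Z(\gamma)=\gamma\wedge(0:\gamma)$ for the {\bf center} of a congruence $\gamma$. As usual, (C1) is the identity $[\alpha\wedge\beta,\beta]=\alpha\wedge[\beta,\beta]$.

\begin{thm}\label{thm-finite}
Let $\m a$ belong to a variety with a difference term. Assume that $\m a$ is finite or, more generally, is a subdirect product of finitely many SI algebras. The following are equivalent.
\begin{enumerate}
\item $\m a$ is neutrabelian.
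\item $\m a$ has centralizers split at $0$.
\item $\m a$ is a subdirect product of finitely many neutrabelian SIs.
\item $\m a$ satisfies {\rm(C1)}, and every $\gamma\in\Con(\m a)$ satisfies
\[
Z(\gamma)\wedge[\gamma,\gamma]=0\qquad\text{and}\qquad Z(\gamma)\vee[\gamma,\gamma]=\gamma.
\]
\end{enumerate}
\end{thm}

By (3), it is enough to inspect a single subdirect representation. By (4), all congruences split, and they do so canonically. The hypothesis on $\m a$ holds whenever $\Con(\m a)$ has the descending chain condition. Without this hypothesis, (1) does not imply (2), even for commutative rings (Example~\ref{ex-ring}). The next theorem identifies what is missing.

\begin{thm}\label{thm-infinite}
The following are equivalent for an algebra $\m a$, of any cardinality, in a variety with a difference term.
\begin{enumerate}
\item $\m a$ has centralizers split at $0$.
\item $\m a$ is neutrabelian, and $Z(\nu)\not\leq\delta$ for each relevant triple $(\delta,\theta,\nu)$.
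\end{enumerate}
When these hold, $(\delta,\theta,\nu)$ is split by $(Z(\nu),[\nu,\nu],0)$.
\end{thm}

The difference term cannot be traded for anything weaker, in the following sense.

\begin{thm}\label{thm-sharp}
The following are equivalent for an idempotent Maltsev condition $\Sigma$.
\begin{enumerate}
\item A finite algebra satisfying $\Sigma$ is neutrabelian if and only if it has centralizers split at $0$.
\item Every finite algebra satisfying $\Sigma$ generates a variety with a difference term.
\end{enumerate}
\end{thm}

Neutrabelian algebras were introduced for the sake of natural duality theory. Combining their equivalence with the main theorem of \cite{KS}, the authors of \cite{KMS} showed (Corollary~1.5) that a finite algebra with a cube term is dualizable if all of its subalgebras are neutrabelian. We prove a converse. Write $\m a_A$ for the expansion of $\m a$ by all constants.

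\begin{thm}\label{thm-dual}
Let $\m a$ be a finite algebra in a variety with a difference term. If every algebra in $\HS((\m a_A)^3)$ is dualizable, then $\m a$ is neutrabelian. The exponent $3$ cannot be lowered to $2$, even when $\m a$ has a Maltsev term.
\end{thm}

Thus the hypothesis of the dualizability theorem of \cite{KMS} is itself equivalent to a dualizability property.

\begin{cor}\label{cor-dual}
The following are equivalent for a finite algebra $\m a$ in a congruence modular variety.
\begin{enumerate}
\item $\m a$ has a cube term and all subalgebras of $\m a$ are neutrabelian.
\item Every finite algebra in the variety generated by $\m a$ is dualizable, and remains so when any of its elements are named by constants.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). By Theorem~\ref{thm-finite}, every subalgebra of a finite power of $\m a$ is neutrabelian, since it is a subdirect product of subalgebras of $\m a$. The property passes to quotients and is unaffected by constants. Hence \cite[Corollary~1.5]{KMS} applies to every algebra mentioned in (2).

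Assume (2). Moore \cite{Moore} proved that a dualizable algebra whose variety omits types $\bf 1$ and $\bf 5$ has a cube term, so $\m a$ has one. Theorem~\ref{thm-dual} applies to each subalgebra of $\m a$.
\end{proof}

The proof of Theorem~\ref{thm-dual} rests on two obstacles to dualizability. The first, Theorem~\ref{thm-inherent}, needs only a Taylor term. Call a finite algebra $\m t$ {\bf inherently nondualizable} if no finite algebra $\m m$ with $\m t\in\SP(\m m)$ is dualizable.

\begin{cor}\label{cor-rl}
Every residually large, finitely generated, congruence modular variety contains an inherently nondualizable algebra.
\end{cor}

\begin{proof}
By \cite[Theorems~10.14 and 10.15]{FM}, the variety contains a finite SI algebra in which the centralizer of the monolith is nonabelian. Apply Theorem~\ref{thm-inherent}.
\end{proof}

For congruence meet semidistributive varieties, Davey, Pitkethly and Willard \cite{DPW} proved that residual largeness makes the generator itself inherently nondualizable. In the modular case the generator may be dualizable, as the nonabelian nilpotent example of Bentz and Mayr \cite{BM} shows. They also proved that a finite nilpotent Maltsev algebra with a nonabelian supernilpotent congruence is inherently nondualizable. Our Theorem~\ref{thm-inherent} involves no nilpotence hypothesis.

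The second obstacle, Theorem~\ref{thm-const}, is of the kind found by Idziak in unpublished work of 1994 (see \cite{KS}). It is remarked in \cite{KMS} that his ideas show dualizable endorigid SI algebras in congruence permutable varieties to be neutrabelian. That remark must be read within residually small varieties, as Theorem~\ref{thm-two} shows. We do not attempt to decide which individual algebras are dualizable.

\section{The equivalence in varieties with a difference term}\label{sec-equiv}

We write $\C(\alpha,\beta;\delta)$ if
\[
t(\tp a,\tp c)\equiv_\delta t(\tp a,\tp c')\quad\text{implies}\quad t(\tp a',\tp c)\equiv_\delta t(\tp a',\tp c')
\]
for every polynomial $t$ and all tuples $\tp a\equiv_\alpha\tp a'$ and $\tp c\equiv_\beta\tp c'$. Then $[\alpha,\beta]$ is the least such $\delta$, and $(\delta:\beta)$ is the largest such $\alpha$. If $\delta\leq\theta$ and $\C(\theta,\theta;\delta)$, then $\theta$ is {\bf abelian over} $\delta$. We use the elementary properties in \cite[Theorem~2.19]{KK} without comment. In particular, the commutator is monotone and lies below the meet, and $\C$ is preserved by joins in its first place.

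Throughout this section, all algebras lie in a variety with a difference term $d$. We need two facts about such varieties, from \cite{K95} (see also \cite{K22}).
\begin{enumerate}
\item[(D1)] The commutator is commutative.
\item[(D2)] No pentagon in a congruence lattice has an abelian critical interval. That is, if $\sigma<\theta$, $\theta$ is abelian over $\sigma$, and $\theta\wedge\tau\leq\sigma$, then $\theta\not\leq\sigma\vee\tau$.
\end{enumerate}
The first lemma is our substitute for the homomorphism property of the modular commutator. Closely related statements appear in \cite{K95} and \cite[Chapter~6]{KK}.

\begin{lm}\label{lm-lift}
If $[\theta,\theta]\leq\tau$ and $[\gamma,\theta]\leq\tau$, then $\C(\gamma\vee\tau,\theta\vee\tau;\tau)$. In particular, if $[\theta,\theta]\leq\tau$, then $\theta\vee\tau$ is abelian over $\tau$.
\end{lm}

\begin{proof}
If $a\equiv_\theta b\equiv_\tau c$, then $a\equiv_\tau d(a,b,b)\equiv_\tau d(a,b,c)\equiv_\theta d(b,b,c)=c$. Hence $\theta\vee\tau=\tau\circ\theta$, and it suffices to prove $\C(\gamma,\theta;\tau)$.

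Let $\tp a\equiv_\gamma\tp a'$ and $\tp c\equiv_\theta\tp c'$. Put
\[
p=t(\tp a,\tp c),\quad q=t(\tp a,\tp c'),\quad r=t(\tp a',\tp c),\quad s=t(\tp a',\tp c'),
\]
and assume $p\equiv_\tau q$. The polynomial $h(\tp x,\tp y)=d(t(\tp x,\tp y),t(\tp x,\tp c'),s)$ satisfies $h(\tp a,\tp c')=s=h(\tp a',\tp c')$. So $h(\tp a,\tp c)$ and $h(\tp a',\tp c)$ are congruent modulo $[\theta,\gamma]$, which is below $\tau$ by (D1). Since $r\equiv_\theta s$, we get
\[
s\equiv_\tau d(p,q,s)=h(\tp a,\tp c)\equiv_\tau h(\tp a',\tp c)=d(r,s,s)\equiv_\tau r.\qedhere
\]
\end{proof}

For a completely meet irreducible congruence $\tau$, let $\tau^*$ be its upper cover and let $\nu_\tau=(\tau:\tau^*)$. Call $\tau$ {\bf relevant} if $(\tau,\tau^*,\nu_\tau)$ is a relevant triple. If $\tau$ is not relevant, then $\nu_\tau=\tau$.

\begin{lm}\label{lm-irr}
Let $\tau$ be completely meet irreducible.
\begin{enumerate}
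\item If $\theta\not\leq\tau$ and $[\theta,\theta]\vee[\gamma,\theta]\leq\tau$, then $\tau$ is relevant and $\gamma\leq\nu_\tau$.
\item If $[\gamma,\gamma]\leq\tau$, then $\gamma\leq\nu_\tau$.
\item If $\tau$ is relevant and $\alpha\not\leq\tau$, then $\alpha\wedge\tau^*\not\leq\tau$. If also $\alpha\wedge\beta=0$, then $\beta\leq\nu_\tau$.
\end{enumerate}
\end{lm}

\begin{proof}
In (1) we have $\tau^*\leq\theta\vee\tau$, so Lemma~\ref{lm-lift} puts both $\theta\vee\tau$ and $\gamma$ below $\nu_\tau$. Item (2) is clear if $\gamma\leq\tau$, and is otherwise the case $\theta=\gamma$ of (1). In (3) we have $\tau^*\leq\tau\vee\alpha$, so $\theta:=\alpha\wedge\tau^*\not\leq\tau$ by (D2). Now $[\theta,\theta]\leq\tau$ and $[\beta,\theta]\leq\alpha\wedge\beta=0$, so (1) applies.
\end{proof}

We can now express the neutrabelian property in terms of the congruences $\nu_\tau$ alone. This plays the role of \cite[Lemma~2.1]{KMS}.

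\begin{lm}\label{lm-char}
An algebra is neutrabelian if and only if each completely meet irreducible congruence $\tau$ satisfies
\begin{enumerate}
\item[(a)] $\nu_\tau$ is abelian over $\tau$, and
\item[(b)] $\nu_\delta\leq\nu_\tau$ for every relevant $\delta\geq\tau$.
\end{enumerate}
\end{lm}

\begin{proof}
After factoring by $\tau$, we must show that an SI algebra is a neutrabelian SI if and only if (a) and (b) hold for $\tau=0$. Put $\nu=\nu_0$.

In a neutrabelian SI, (a) holds by definition. If $\delta$ is relevant, then $[\nu_\delta,\delta^*]\leq\delta<\nu_\delta\wedge\delta^*$, which forces $\nu_\delta\leq\nu$.

Conversely, assume (a) and (b), and let $\gamma\not\leq\nu$. Suppose that $[\gamma,\beta]<\theta:=\gamma\wedge\beta$ for some $\beta$. Choose a completely meet irreducible $\delta\geq[\gamma,\beta]$ with $\theta\not\leq\delta$. By Lemma~\ref{lm-irr}~(1), $\delta$ is relevant and $\gamma\leq\nu_\delta$, contrary to (b). So $[\gamma,\beta]=[\beta,\gamma]=\gamma\wedge\beta$ for all $\beta$. It remains to prove comparability. Since $[\nu,\nu]=0$, the congruence $\gamma\vee\nu$ is abelian over $\gamma$ by Lemma~\ref{lm-lift}. Therefore $\gamma\vee\nu=[\gamma\vee\nu,\gamma\vee\nu]\leq\gamma$.
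\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-infinite}]
Assume (1), and let a relevant triple $(\delta,\theta,\nu)$ be split by $(\alpha,\beta,0)$. Then $\alpha\not\leq\delta$ and $\alpha\vee\delta=\nu$. As $\alpha$ is abelian, $\nu$ is abelian over $\delta$ by Lemma~\ref{lm-lift}. This gives condition (a) of Lemma~\ref{lm-char}, which is trivial for congruences that are not relevant.

Both $\alpha$ and $\beta$ centralize $\alpha$, so $[\nu,\alpha]=0$. Hence $\alpha\leq Z(\nu)$, and $Z(\nu)\not\leq\delta$. If $\tau\leq\delta$ is completely meet irreducible, then $\alpha\not\leq\tau$, so $\nu\leq\nu_\tau$ by Lemma~\ref{lm-irr}~(1). This gives condition (b), and (2) follows.

Now assume (2). Given a relevant triple $(\delta,\theta,\nu)$, put $\alpha=Z(\nu)$ and $\beta=[\nu,\nu]$. Then $\alpha$ is abelian, and $\beta\leq\delta$ by (a). Let $\tau$ be any completely meet irreducible congruence. If $\alpha\not\leq\tau$, then $\nu\leq\nu_\tau$ by Lemma~\ref{lm-irr}~(1), so $\beta\leq\tau$ by (a). Thus every such $\tau$ contains $\alpha\wedge\beta$, and $\alpha\wedge\beta=0$.

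Suppose that $\alpha\vee\beta<\nu$. Choose a completely meet irreducible $\tau\geq\alpha\vee\beta$ with $\nu\not\leq\tau$. By Lemma~\ref{lm-irr}~(1), $\tau$ is relevant and $\nu\leq\nu_\tau$. The congruence $\alpha'=Z(\nu_\tau)$ is abelian, so $\alpha'\leq\nu_\delta=\nu$ by Lemma~\ref{lm-irr}~(2). Also $[\alpha',\nu]\leq[\alpha',\nu_\tau]=0$. Hence $\alpha'\leq\alpha\leq\tau$, which contradicts (2) for the triple $(\tau,\tau^*,\nu_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Theorem~\ref{thm-infinite} gives (2)$\Rightarrow$(1), and (1)$\Rightarrow$(3) is immediate. Note that, by (D1) and monotonicity, (C1) is equivalent to
\begin{equation}\label{eq-c1}
\theta\leq[\gamma,\gamma]\quad\Longrightarrow\quad[\gamma,\theta]=\theta.
\end{equation}

For (3)$\Rightarrow$(4), write $0=\tau_1\wedge\dots\wedge\tau_n$ with each $\m a/\tau_i$ a neutrabelian SI. Fix $\gamma$, and number the $\tau_i$ so that $\gamma\not\leq\nu_{\tau_i}$ exactly when $i\leq k$. Put $\lambda=\tau_1\wedge\dots\wedge\tau_k$, where an empty meet is $1$. For $i>k$ we have $[\gamma,\gamma]\leq\tau_i$, so
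\begin{equation}\label{eq-lambda}
\lambda\wedge[\gamma,\gamma]=0.
\end{equation}

\begin{clm}\label{clm-main}
Every $\theta\leq\gamma$ satisfies $\theta=[\gamma,\theta]\vee(\theta\wedge\lambda)$.
\end{clm}

\begin{proof}[Proof of Claim]
Call the right side $\sigma$, and suppose that $\sigma<\theta$. There is an $i\leq k$ such that $\psi=\theta\wedge\tau_1\wedge\dots\wedge\tau_{i-1}$ satisfies $\psi\not\leq\sigma$ and $\psi\wedge\tau_i\leq\sigma$. Put $\sigma'=\sigma\wedge\psi<\psi$. Then $[\psi,\psi]\leq[\gamma,\psi]\leq\sigma'$, so $\psi$ is abelian over $\sigma'$ by Lemma~\ref{lm-lift}. By (D2), $\psi\not\leq\tau:=\sigma'\vee\tau_i$.

Lemma~\ref{lm-lift} also gives $\C(\gamma\vee\tau,\psi\vee\tau;\tau)$. So, in $\m a/\tau_i$, the commutator of $(\gamma\vee\tau)/\tau_i$ and $(\psi\vee\tau)/\tau_i$ is strictly below their meet. Since this quotient is a neutrabelian SI, we get $\gamma\leq\nu_{\tau_i}$, contrary to $i\leq k$.
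\qedsymbdiamond
\end{proof}

The claim and \eqref{eq-lambda} yield \eqref{eq-c1}. Applying \eqref{eq-c1} to $\theta=Z(\gamma)\wedge[\gamma,\gamma]$ shows that this congruence is $0$. Next, $[\gamma\wedge\lambda,\gamma]\leq\lambda\wedge[\gamma,\gamma]=0$, so $\gamma\wedge\lambda\leq Z(\gamma)$. The claim for $\theta=\gamma$ now gives $\gamma=[\gamma,\gamma]\vee Z(\gamma)$.

For (4)$\Rightarrow$(2), let $(\delta,\theta,\nu)$ be relevant and put $\psi=[\nu,\nu]\wedge\theta$. By \eqref{eq-c1} we have $\psi=[\nu,\psi]\leq[\nu,\theta]\leq\delta$. Lemma~\ref{lm-irr}~(3) therefore gives $[\nu,\nu]\leq\delta$, and $(Z(\nu),[\nu,\nu],0)$ splits the triple.
\end{proof}

\section{The necessity of the hypotheses}\label{sec-sharp}

We start with the second condition in Theorem~\ref{thm-infinite}~(2).

\begin{exmp}\label{ex-ring}
Let $\m r$ be the ring of eventually constant sequences over $K=\FF[\epsilon]/(\epsilon^2)$. A homomorphism from $\m r$ onto an SI ring sends each idempotent to $0$ or $1$, so it factors through a coordinate projection or through the limit map. The SI quotients of $\m r$ are therefore $K$ and $\FF$, and $\m r$ is neutrabelian.

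The kernel $\delta$ of the limit map is relevant, and $\nu_\delta$ corresponds to the ideal of sequences with limit in $\epsilon K$. This ideal contains all finitely supported sequences, so its annihilator is zero. Thus $Z(\nu_\delta)=0$, and $\m r$ does not have centralizers split at $0$.
\end{exmp}

The next example is the model for the proof of Theorem~\ref{thm-sharp}. It is a quotient of an algebra discussed in \cite[Section~2]{K22}.

\begin{exmp}\label{ex-zero}
Let $\m z$ be the semigroup obtained by adjoining a zero to the two-element group. Its congruences are $0<\mu<1$, where $\mu$ collapses the group, and $\m z/\mu$ is a semilattice. Replacing some arguments of a monomial by $\mu$-related ones multiplies its value by a unit that does not depend on the remaining arguments. Hence $[\mu,1]=0$. Multiplication by zero collapses $\mu$ and multiplication by the identity does not, so $(0:\mu)=\mu$. The only relevant triple is $(0,\mu,\mu)$, and it is split by $(\mu,0,0)$. But $\m z$ is not neutrabelian, because $[\mu,1]\neq\mu\wedge1$.
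\end{exmp}

A {\bf weak difference term} is an idempotent ternary term that restricts to a Maltsev operation on each class of each abelian congruence in the variety. Every difference term is one. We use the following facts; see \cite[Theorem~9.6]{HM} and \cite[Sections~2 and 3]{Willard}.
\begin{enumerate}
\item[(W1)] A locally finite variety has a Taylor term if and only if it omits type $\bf 1$, if and only if it has a weak difference term.
\item[(W2)] Let $w$ be a weak difference term and $\theta$ an abelian congruence. Each class $o/\theta$ is an abelian group with zero $o$ on which $w(x,y,z)=x-y+z$. Polynomials restrict to affine maps on products of $\theta$-classes.
\end{enumerate}

Kearnes \cite{K22} showed that a variety with a Taylor term and no difference term has a noncommutative commutator. We produce this failure in an algebra with only three congruences.

\begin{thm}\label{thm-exp}
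Let $\mathcal V$ be a locally finite idempotent variety with a Taylor term but no difference term. Some finite member of $\mathcal V$ has an expansion that has centralizers split at $0$ and is not neutrabelian.
\end{thm}

\begin{proof}
Let $w$ be a weak difference term, let $\m f$ be free in $\mathcal V$ on $x,y$, and let $\m m=\m f/[1,1]$. The algebra $\m m$ is abelian, so (W2) applies to it. Write $\bar x,\bar y$ for the images of $x,y$, and put
\[
H=\{t(\bar x,\bar y,\bar y)-\bar y : \text{$t$ is a ternary term with $t(x,x,y)=y$}\}.
\]
The terms in question include the third projection and are closed under $w$, so $H$ is a subgroup.

We have $\bar x-\bar y\notin H$. Otherwise there is a term $t$ with $t(x,x,y)=y$ and $t(x,y,y)\equiv x\pmod{[1,1]}$. If $(a,b)\in\theta$ in a member of $\mathcal V$, then by idempotence the homomorphism $x\mapsto a$, $y\mapsto b$ maps $\m f$ into a $\theta$-class. It therefore maps $[1,1]$ into $[\theta,\theta]$. So $t$ would be a difference term.

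In $\m f\times\m m$, let $\psi$ be the kernel of the first projection, and put
\[
\sigma=\Cg((x,\bar x),(x,\bar y))\leq\psi,\qquad q=(y,\bar x),\qquad q'=(y,\bar y).
\]

\begin{clm}
$(q,q')\notin\sigma$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $g(z)=s(z,(f_1,m_1),\dots,(f_k,m_k))$ be a unary polynomial, where $s$ is a term, such that $g(x,\bar x)=(y,r)$ and $g(x,\bar y)=(y,r')$. Regard the $f_i$ as binary terms and set
\[
t(z_1,z_2,z_3)=s(z_2,f_1(z_1,z_3),\dots,f_k(z_1,z_3)).
\]
Then $t(x,x,y)=y$. As $s$ is affine on $\m m$, the difference $r'-r$ does not depend on the $m_i$. Hence $r'-r=t(\bar x,\bar y,\bar y)-t(\bar x,\bar x,\bar y)\in H$. By Maltsev's description of principal congruences, the second coordinates in the $\sigma$-class of $q'$ all lie in $\bar y+H$.
\qedsymbdiamond
\end{proof}

Choose $\tau$ maximal subject to $\sigma\leq\tau\leq\psi$ and $(q,q')\notin\tau$. Then $\tau\prec\pi:=\tau\vee\Cg(q,q')\leq\psi$.

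\begin{clm}
$\C(\pi,1;\tau)$ holds and $\C(1,\pi;\tau)$ fails.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose that $t(\tp a,\tp c)\equiv_\tau t(\tp a,\tp c')$ and $\tp a\equiv_\psi\tp a'$. These two values lie in one $\psi$-class together with $t(\tp a',\tp c)$ and $t(\tp a',\tp c')$. The two pairs have the same difference in the second coordinate, because $\m m$ is affine. Since $\tau$ is compatible with $w$, the second pair lies in $\tau$. This proves $\C(\psi,1;\tau)$, hence the first assertion.

For the second, let $h(z,u)=w(z,q',u)$. Then $h(q,q')=q$ and $h(q',q')=q'$ are not $\tau$-related. But
\[
h(q,(x,\bar y))=(w(y,y,x),\bar x)=h(q',(x,\bar x))\equiv_\sigma h(q',(x,\bar y)).\qedhere
\]
\qedsymbdiamond
\end{proof}

Let $\m q=(\m f\times\m m)/\tau$ and $\mu=\pi/\tau$. Then $0\prec\mu<1$. Expand $\m q$ by all unary and binary operations whose values depend only on the $\mu$-classes of their arguments. The relation $\mu$ remains a minimal congruence. Any pair outside $\mu$ can now be mapped to any pair, so the only congruences are $0<\mu<1$. The binary operations make the quotient by $\mu$ nonabelian.

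The failure of $\C(1,\mu;0)$ persists in the expansion. The relation $\C(\mu,1;0)$ is a property of the subalgebra of $2\times2$ matrices generated by
\[
\begin{pmatrix}a&a\\a'&a'\end{pmatrix}\ \ (a\equiv_\mu a')
\qquad\text{and}\qquad
\begin{pmatrix}c&c'\\c&c'\end{pmatrix}\ \ (c,c'\in Q).
\]
A new operation sends matrices in this subalgebra to a matrix with equal rows, which is a generator. So the subalgebra is unchanged, and $\C(\mu,1;0)$ persists too. We finish as in Example~\ref{ex-zero}: the only relevant triple $(0,\mu,\mu)$ is split, but $[\mu,1]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Theorem~\ref{thm-finite} gives (2)$\Rightarrow$(1). Suppose that a finite algebra $\m a$ satisfies $\Sigma$ and that its variety has no difference term. Let $\mathcal V$ be generated by the full idempotent reduct of $\m a$. Then $\mathcal V$ satisfies $\Sigma$. It has no difference term, because passing to a reduct cannot enlarge a commutator.

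If $\mathcal V$ has a Taylor term, then Theorem~\ref{thm-exp} refutes (1), since expansions inherit $\Sigma$. If not, then $\Sigma$ can be satisfied by projections \cite{Taylor}, and Example~\ref{ex-zero} refutes (1).
\end{proof}

One might hope to reach all finite Taylor algebras by using the symmetric commutator in Definition~\ref{df-neut}. This is the least $\delta$ with both $\C(\alpha,\beta;\delta)$ and $\C(\beta,\alpha;\delta)$. The algebra $\m z$ then becomes neutrabelian, but the opposite implication fails.

\begin{exmp}
Let $G$ be a two-element subgroup of the alternating group $A_5$. Let $\m c$ be the semigroup on the disjoint union of $G$ and $A_5$, where products are computed in $G$ if both factors lie there, and in $A_5$ otherwise. The idempotent term $t=x_1x_2^{29}x_3x_4^{30}$ satisfies
\[
t(x,y,y,x)\approx t(y,y,x,y)\approx t(x,x,x,y),
\]
so it is a Taylor term. The lattice $\Con(\m c)$ is a pentagon $0<\delta<\theta<1$, $0<\eta<1$, with $\m c/\eta\cong A_5$, $\m c/\delta\cong\m z$, and $\m c/\theta$ a two-element semilattice. Thus $\m c$ is neutrabelian for the symmetric commutator. But both atoms $\delta$ and $\eta$ are nonabelian, so the relevant triple $(\delta,\theta,\theta)$ is not split.
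\end{exmp}

\section{Two obstacles to dualizability}\label{sec-dual}

A finite algebra $\m m$ is dualizable if and only if the following holds for all $\m b\in\SP(\m m)$: every continuous map $\Hom(\m b,\m m)\to M$ that agrees with an evaluation on each finite set is an evaluation \cite[Chapter~2]{CD}. We use the ghost element method \cite[Chapter~10]{CD} in the following standard form.

\begin{lm}\label{lm-ghost}
Let $\m t\in\SP(\m m)$ with $\m m$ finite, let $\m b\leq\m t^I$, and let $(b_j)_{j\in J}$ be an infinite family in $B$. Assume that
\begin{enumerate}
\item for some $n$, every homomorphism $\m b\to\m m$ takes the same value at $b_j$ for all but at most $n$ indices $j$, and
\item there is a $g\in T^I\setminus B$ such that, for each $i\in I$, we have $b_j(i)=g(i)$ for almost all $j$.
\end{enumerate}
Then $\m m$ is not dualizable.
\end{lm}

\begin{proof}
Let $\varepsilon(h)$ be the common value in (1). It is the majority value of $h$ on any $2n+1$ fixed members of the family, so $\varepsilon$ is continuous. On a finite set it is evaluation at some $b_j$. If it were evaluation at $b\in B$, then $\varphi(b(i))=\varphi(g(i))$ for all $i$ and all $\varphi\colon\m t\to\m m$. This would give $b=g$.
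\end{proof}

We also need some tame congruence theory \cite[Lemmas~4.15 and 4.20]{HM}. Let $\delta\prec\theta$ be congruences of a finite algebra with a Taylor term. A $\langle\delta,\theta\rangle$-minimal set $U$ is the image of a polynomial retraction, and it has the following properties.
\begin{enumerate}
\item[(T1)] If $\theta$ is abelian over $\delta$, then some ternary polynomial $p$ restricts to an idempotent operation on $U$ such that, for $a,b$ in the body of $U$, the maps $z\mapsto p(z,a,b)$ and $z\mapsto p(a,z,b)$ permute $U$, and $p(a,a,z)=z=p(z,a,a)$ for $z\in U$.
\item[(T2)] If $\delta=0$ and $\theta$ is nonabelian, then there are distinct $\theta$-related $\mathsf0,\mathsf1\in U$ and a polynomial $\sqcap$ preserving $U$ such that, for $z\in U$, we have $z\sqcap z=z\sqcap\mathsf1=\mathsf1\sqcap z=z$, and $z\sqcap\mathsf0=z$ if $z\neq\mathsf1$.
\end{enumerate}
A constant function with value $a$ is written $\bar a$.

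\begin{thm}\label{thm-inherent}
Let $\m s$ be a finite SI algebra with a Taylor term and monolith $\mu$. If $\nu=(0:\mu)$ is nonabelian, then $\HS(\m s^3)$ contains an inherently nondualizable algebra.
\end{thm}

\begin{proof}
Since $\nu\neq0$, we have $\mu\leq\nu$, so $\mu$ is abelian. Take a $\langle0,\mu\rangle$-minimal set $U$, a polynomial $p$ as in (T1), and distinct $\mu$-related elements $o,m\in U$.

\begin{clm}\label{clm-matrix}
There are a polynomial $t$ and tuples $\tp a\equiv_\nu\tp a'$ and $\tp c\equiv_\nu\tp c'$ such that $t(\tp a,\tp c)=t(\tp a,\tp c')=t(\tp a',\tp c)=o$ and $t(\tp a',\tp c')=m$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $W=U\cap o/\nu$ and $u\in W$. The polynomial $p(o,z,o)$ separates $o$ from $m$. Since $\C(\nu,\mu;0)$, so does $p(u,z,o)$. Hence $u=p(u,o,o)$ is $\mu$-related to another element of $U$, and so lies in the body. Thus $p$ is a Maltsev operation on $W$.

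Let $R$ be the set of all pairs $(t(\tp a',\tp c),t(\tp a',\tp c'))$, where $t$ is a polynomial, $\tp a\equiv_\nu\tp a'$, $\tp c\equiv_\nu\tp c'$, and $t(\tp a,\tp c)=t(\tp a,\tp c')$. This is a reflexive, symmetric, compatible relation contained in $\nu$. It is not equality, as $\nu$ is nonabelian, so its transitive closure contains $(o,m)$. Retracting onto $U$, we get an $R$-path from $o$ to $m$ inside $W$. But $R\cap W^2$ is transitive, because it is preserved by $p$. So $(o,m)\in R$.

Take a witness $t$ for this, and compose it with the retraction onto $U$. Its four values then lie in $W$, and $p(t(\tp x,\tp y),t(\tp x,\tp c),o)$ is the required polynomial.
\qedsymbdiamond
\end{proof}

Let $w$ be a weak difference term and let $G$ be the group $o/\mu$ with zero $o$. Let $\m p\leq\m s^3$ consist of the triples whose entries are $\nu$-related. Let $\Delta$ be the congruence of $\m p$ generated by identifying $(u,o,o)$, $(o,u,o)$ and $(o,o,u)$ for each $u\in G$. Put $\m t=\m p/\Delta$.

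\begin{clm}\label{clm-sum}
$G^3$ is a union of $\Delta$-classes. Two triples in $G^3$ are $\Delta$-related if and only if they have the same sum.
\end{clm}

\begin{proof}[Proof of Claim]
The first statement holds because $\Delta$-related triples are $\mu$-related in each coordinate. Triples with equal sums are related because $\Delta$ is compatible with $w$.

For the converse, consider a unary polynomial $(f_1,f_2,f_3)$ of $\m p$ that maps $G^3$ into itself. We have $f_i(z)=s(z,\tp e_i)$ for a term $s$ and $\nu$-related tuples $\tp e_i$. The polynomial $w(s(z,\tp y),s(z,\tp e_1),o)$ is constant on $z\in G$ when $\tp y=\tp e_1$. By $\C(\nu,\mu;0)$ it is constant on $G$ when $\tp y=\tp e_i$. So $f_i(u)-f_i(o)$ does not depend on $i$, for $u\in G$. It follows that the two images of a generating pair of $\Delta$ have the same sum. Maltsev's description of congruence generation completes the proof.
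\qedsymbdiamond
\end{proof}

For $u\in G$, write $\langle u\rangle$ for the $\Delta$-class of the triples with sum $u$.

Our index set will be the vertex set $I=\mathbb Z^2$ of the graph in Figure~\ref{fig-wall}. In this graph $(i,j)$ is joined to $(i+1,j)$, and it is joined to $(i,j+1)$ when $i+j$ is even. Color $(i,j)$ black if $i+j$ is even, and white otherwise. The graph is connected and bipartite, and each vertex has degree $3$. Let $E$ be its edge set.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75]
\foreach \j in {0,1,2,3}{\draw[thick] (-.5,\j)--(7.5,\j);}
\foreach \i in {0,2,4,6}{\draw[thick] (\i,0)--(\i,1); \draw[thick] (\i,2)--(\i,3);}
\foreach \i in {1,3,5,7}{\draw[thick] (\i,1)--(\i,2); \draw[thick] (\i,0)--(\i,-.5); \draw[thick] (\i,3)--(\i,3.5);}
\foreach \i in {0,2,4,6}{\foreach \j in {0,2}{
\draw[fill] (\i,\j) circle [radius=.11];
\draw[fill] (\i+1,\j+1) circle [radius=.11];
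\draw[fill=white] (\i+1,\j) circle [radius=.11];
\draw[fill=white] (\i,\j+1) circle [radius=.11];}}
\end{tikzpicture}
\caption{}\label{fig-wall}
\end{figure}

\begin{clm}\label{clm-wall}
If at most $\ell$ edges are deleted, then all but at most $2\ell^2$ vertices remain in one component.
\end{clm}

\begin{proof}[Proof of Claim]
Each row $\mathbb Z\times\{j\}$ and each strip $\{2i,2i+1\}\times\mathbb Z$ induces a connected subgraph. Every row meets every strip in two vertices. At most $\ell$ rows and $\ell$ strips lose an edge, and all the others lie in one component.
\qedsymbdiamond
\end{proof}

Let $\m d\leq\m s^E$ consist of the functions that are constant off a finite set and take their values in one $\nu$-class. It contains the constant functions, so its congruences are compatible with the polynomials of $\m s$. Order the three edges $e_1,e_2,e_3$ at each vertex $v$, and define a homomorphism $\varphi\colon\m d\to\m t^I$ by
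\[
\varphi(s)(v)=(s(e_1),s(e_2),s(e_3))/\Delta.
\]
Put $\m b=\varphi(\m d)$. If $s$ takes its values in $G$, then $\varphi(s)(v)=\langle\sum_{e\ni v}s(e)\rangle$.

Fix a black vertex $v_0$. For each white vertex $v$, let $b_v$ have the value $\langle m\rangle$ at $v_0$ and at $v$, and $\langle o\rangle$ elsewhere. Then $b_v=\varphi(s_v)$, where $s_v$ has the values $m,-m,\dots,m$ along a path from $v_0$ to $v$, and $o$ elsewhere. Let $g$ have the value $\langle m\rangle$ at $v_0$ and $\langle o\rangle$ elsewhere. We verify the hypotheses of Lemma~\ref{lm-ghost} for the family $(b_v)$ and any finite $\m m$ with $\m t\in\SP(\m m)$.

Suppose that $g=\varphi(s)$. By Claim~\ref{clm-sum}, $s$ takes its values in $G$. Let $u$ be its value off a finite set. A distant vertex shows that $3u=o$. So the finitely supported function $s-\bar u$ has sum $m$ at $v_0$ and sum $o$ at every other vertex. But adding these sums over the black vertices and over the white vertices must give the same result. Hence $m=o$, a contradiction. This proves hypothesis (2).

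Let $h\colon\m b\to\m m$ be a homomorphism and put $\kappa=\ker(h\varphi)$. For an edge $e$, let $m_e\in D$ have the value $m$ at $e$ and $o$ elsewhere. Let $\tp a_e$ be the tuple of elements of $D$ with value $\tp a'$ at $e$ and $\tp a$ elsewhere, and define $\tp c_e$ likewise. Call $e$ {\bf good} if $m_e\equiv_\kappa\bar o$. If $e\neq f$ and $\tp a_e\equiv_\kappa\tp a_f$, then Claim~\ref{clm-matrix} gives
\[
m_e=t(\tp a_e,\tp c_e)\equiv_\kappa t(\tp a_f,\tp c_e)=\bar o.
\]
(A pigeonhole step of this kind is used in \cite{BM}.) So at most $\ell=|M|^k$ edges fail to be good, where $k$ is the length of $\tp a$.

If $e$ is good and $s\in D\cap G^E$, then $s\pm m_e\equiv_\kappa s$, as one sees by applying $w$. Suppose that white vertices $v,v'$ are joined by a path of good edges. Adding $-m,m,\dots,-m,m$ to $s_v$ along this path produces a preimage of $b_{v'}$. Hence $h(b_v)=h(b_{v'})$. By Claim~\ref{clm-wall}, hypothesis (1) holds with $n=2\ell^2$.
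\end{proof}

The second obstacle concerns the SI algebra itself.

\begin{thm}\label{thm-const}
Let $\m s$ be a finite SI algebra in a variety with a difference term, in which every element is named by a constant. Let $\mu$ be its monolith and $\nu=(0:\mu)$. If some congruence $\gamma\not\leq\nu$ satisfies $[\gamma,\gamma]<\gamma$, then $\m s$ is not dualizable.
\end{thm}

\begin{proof}
Choose $\delta$ with $[\gamma,\gamma]\leq\delta\prec\gamma$. By Lemma~\ref{lm-lift}, $\gamma$ is abelian over $\delta$. For $u\in S$, let $G_u$ be the group on the $\gamma/\delta$-class of $u/\delta$, with zero $u/\delta$. Let $B$ be the set of eventually constant sequences $b\in S^\omega$ such that, if $u$ is the eventual value, then
\[
b(i)\equiv_\gamma u\ \text{ for all $i$},\qquad\text{and}\qquad\sum_i b(i)/\delta=0\ \text{ in $G_u$}.
\]
By (W2), $B$ is the universe of a subalgebra $\m b\leq\m s^\omega$. Every homomorphism $h\colon\m b\to\m s$ satisfies $h(\bar u)=u$ for all $u$, and so commutes with the polynomials of $\m s$.

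Let $N$ be a $\langle\delta,\gamma\rangle$-trace, and let $p$ be as in (T1). Then $p$ is a Maltsev operation on $N$. Choose $o,a\in N$ that are not $\delta$-related, and put $a'=p(o,a,o)$. The map induced by $p$ on $G_o$ is additive, and $p(a,o,o)=a$ and $p(a,a,o)=o$. Hence $a/\delta+a'/\delta=0$ in $G_o$.

For $j\geq1$, let $b_j\in B$ have the value $a$ at $0$, the value $a'$ at $j$, and $o$ elsewhere. The sequence $g=(a,o,o,\dots)$ satisfies hypothesis (2) of Lemma~\ref{lm-ghost}. Put $n=|S|!$. We show that no homomorphism $h\colon\m b\to\m s$ takes two different values on $n$ of the $b_j$ each. Hypothesis (1) then holds with the bound $n|S|$.

Suppose otherwise. Then there are pairwise disjoint sets $F_r=\{j_r,k_r\}$, for $1\leq r\leq n$, and elements $y_1\neq y_2$, such that $h(b_{j_r})=y_1$ and $h(b_{k_r})=y_2$.

\smallskip
\emph{Case 1: $\mu$ is abelian.}
Here $\kappa=\ker h$ is relevant and $\nu_\kappa=h^{-1}(\nu)$. For $F\subseteq\omega$, let $\eta_F$ be the kernel of the projection of $\m b$ onto $F$. The pair $(b_{j_r},b_{k_r})$ shows that $\eta_{\omega\setminus F_r}\not\leq\kappa$. So $\eta_{F_r}\leq\nu_\kappa$ by Lemma~\ref{lm-irr}~(3).

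Given $u\equiv_\gamma u'$, let $c$ have the value $u$ on $F_1$, the value $d(u',u,u')$ at two places outside $F_1\cup F_2$, and $u'$ elsewhere. Then $c\in B$, and $c$ agrees with $\bar u$ on $F_1$ and with $\bar u'$ on $F_2$. Hence $(\bar u,\bar u')\in\nu_\kappa$, that is, $u\equiv_\nu u'$. This contradicts $\gamma\not\leq\nu$.

\smallskip
\emph{Case 2: $\mu$ is nonabelian.}
Let $L=B\cap N^\omega$. For $b,b'\in L$, the map $z\mapsto p(z,b,b')$ acts as a permutation of $N$ in each coordinate, so its $n$-th power is the identity on $L$. The map $z\mapsto p(z,h(b),h(b'))$ therefore has the same property on $h(L)$.

The element $c_r=p(b_{j_r},b_{k_r},\bar o)\in L$ has the value $o$ outside $F_r$. Its image $y=p(y_1,y_2,o)$ does not depend on $r$, and $y\neq p(y_2,y_2,o)=o$. Let $c$ agree with $c_r$ on $F_r$ for each $r$, and have the value $o$ elsewhere. We obtain $c$ from $\bar o$ by applying $z\mapsto p(z,\bar o,c_r)$ for $r=1,\dots,n$ in turn. So $c\in L$ and $h(c)=o$.

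Apply (T2) to a $\langle0,\mu\rangle$-minimal set $U$. Since $(\mathsf0,\mathsf1)\in\Cg(o,y)$, there is a unary polynomial $f$ with range in $U$ such that exactly one of $f(o)$ and $f(y)$ equals $\mathsf1$.

If $f(o)=\mathsf1$, then $f(c)=(\cdots(f(c_1)\sqcap f(c_2))\sqcap\cdots)\sqcap f(c_n)$, as one checks in each coordinate. Applying $h$ gives $f(o)=f(y)$, which is false.

If $f(y)=\mathsf1$, then in each coordinate at least one of $f(c_1)$ and $f(c_2)$ differs from $\mathsf1$. Hence
\[
f(c_1)\sqcap(f(c_2)\sqcap\bar{\mathsf0})=f(c_1)\sqcap(f(c_2)\sqcap\bar{\mathsf1}).
\]
Applying $h$ gives $\mathsf0=\mathsf1$, which is also false.
\end{proof}

It remains to see that cubes are needed in Theorem~\ref{thm-dual}. The example below is in the spirit of the one in \cite{BM}, and it has finite signature.

\begin{thm}\label{thm-two}
There is a four-element SI algebra $\m a$ with a Maltsev term, with every element the value of a constant term, such that $\m a$ is not neutrabelian but every member of $\HS(\m a^2)$ is dualizable.
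\end{thm}

\begin{proof}
Let $K$ be a Boolean algebra, $L$ an $\FF$-vector space, and $c\colon K\to L$ a map that is additive for symmetric difference. Make $K\times L$ into an algebra with the following operations:
\begin{itemize}
\item the Boolean operations and constants on first coordinates, with second coordinate $0$;
\item addition on second coordinates, with first coordinate $0$;
\item $(u,l)\mapsto(0,c(u))$ and $((u,l),(u',l'))\mapsto(u,l')$.
\end{itemize}
Because of the last operation, subalgebras, congruences and homomorphisms all split into two coordinates. So these algebras form a variety, and its homomorphisms are the pairs of a Boolean homomorphism and a linear map that commute with $c$. The operation $x+y+z$, taken in both coordinates, is a Maltsev term.

Let $\m a$ be given by $K=2$, $L=\FF$ and $c=\mathrm{id}$. Its elements are values of constant terms. Its congruences are $0<\mu<1$, where $\mu$ is the kernel of the first projection. The second coordinate of a term operation is a linear function of the second coordinates plus a function of the first ones, so $(0:\mu)=1$. As $\m a/\mu$ is nonabelian, $\m a$ is not neutrabelian.

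Let $\m m\in\HS(\m a^2)$. If $c=0$ in $\m m$, then every subalgebra of $\m m$ is a product of a Boolean algebra and a vector space. These are neutrabelian by Theorem~\ref{thm-finite}~(3), so $\m m$ is dualizable by \cite[Corollary~1.5]{KMS}. If $c\neq0$, then either $\SP(\m m)=\SP(\m a)$, or $K=2^2$ and $L=\FF$. Dualizability depends only on the generated quasivariety \cite{DW,Saramago}. So we may assume that $M=2^k\times\FF$, with either
\[
\text{(i) $k\in\{1,2\}$ and $c(u)=u_1$,}\qquad\text{or}\qquad\text{(ii) $k=2$ and $c(u)=u_1+u_2$.}
\]

Let $\m b\in\SP(\m m)$ be given by $K,L,c$, and let $X$ be the Stone space of $K$. Identify $K$ with the algebra of continuous maps $X\to2$. A homomorphism $\m b\to\m m$ is a tuple $(\xi_1,\dots,\xi_k,\phi)$, where $\xi_i\in X$ and $\phi\colon L\to\FF$ is linear, such that $\phi c=\xi_1$ in case (i) and $\phi c=\xi_1+\xi_2$ in case (ii). Let $\Phi$ be the set of functionals $\phi$ that occur. We may assume that it is nonempty.

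Consider a continuous map $\Hom(\m b,\m m)\to M$ that is an evaluation on each finite set. It must have the form
\[
(\xi_1,\dots,\xi_k,\phi)\mapsto(\chi(\xi_1),\dots,\chi(\xi_k),\varepsilon(\phi))
\]
for a partial function $\chi$ on $X$ and a function $\varepsilon$ on $\Phi$. Both have compact graphs, so both are continuous with closed domains. In particular, $\chi$ extends to an element of $K$. We must show that $\varepsilon$ is evaluation at an element of $L$, knowing that this is true on each finite subset of $\Phi$.

Let $\Phi_0=\{\phi:\phi c=0\}$. This is the dual space of $L/c(K)$, and $\Phi+\Phi_0=\Phi$. For $\phi\in\Phi$, the map $\phi_0\mapsto\varepsilon(\phi+\phi_0)-\varepsilon(\phi)$ on $\Phi_0$ is linear, continuous and independent of $\phi$. So it is evaluation at an element of $L$. After subtracting that evaluation from $\varepsilon$, we may assume that $\varepsilon(\phi)$ depends only on $\phi c$.

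In case (i), $\varepsilon$ is now a continuous function of $\phi c$, which ranges over a closed subset of $X$. Extend this function to $u\in K$. Then $\varepsilon(\phi)=\phi(c(u))$.

In case (ii), the pairs $(\xi_1,\xi_2)$ that occur form the equivalence relation $R$ of agreement on $\ker c$. The function $\varepsilon$ induces a continuous $f\colon R\to\FF$ with $f(\xi,\xi')+f(\xi',\xi'')=f(\xi,\xi'')$. It suffices to find $u\in K$ such that
\begin{equation}\label{eq-cob}
f(\xi,\xi')=u(\xi)+u(\xi')
\end{equation}
on $R$, for then $\varepsilon(\phi)=\phi(c(u))$ again.

Given an $R$-class $Y$ and $\xi_0\in Y$, extend the function $f(\xi_0,-)$ on $Y$ to $u_Y\in K$. Then $u_Y$ satisfies \eqref{eq-cob} on $Y$. The pairs in $R$ where it fails form a compact set, and $Y$ is an intersection of clopen unions of $R$-classes. So $u_Y$ satisfies \eqref{eq-cob} on a clopen union of $R$-classes containing $Y$. Finitely many of these sets cover $X$. Make them disjoint, and piece together the corresponding functions $u_Y$ to obtain $u$.
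\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dual}]
We may assume that $\m a=\m a_A$. Suppose that $\m a$ is not neutrabelian, and apply Lemma~\ref{lm-char}. If (a) fails for some $\tau$, then Theorem~\ref{thm-inherent}, applied to $\m a/\tau$, gives a nondualizable member of $\HS(\m a^3)$.

Otherwise (b) fails for some $\tau\leq\delta$. In $\m a/\tau$, the congruence $\gamma=\nu_\delta/\tau$ is not below the centralizer of the monolith, and $[\gamma,\gamma]\leq\delta/\tau<\gamma$ by (a). So $\m a/\tau$ is not dualizable, by Theorem~\ref{thm-const}.

The statement about the exponent is Theorem~\ref{thm-two}.
\end{proof}

\end{document}
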